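\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calT}{\mathcal T}
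\newcommand{\calU}{\mathcal U}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfy}{\mathbf y}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frs}{\mathfrak s}

\title{The Galois Group Problem for Hyperbolic Operators\\ and Generalized Airy Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the differential Galois group of an irreducible operator of any order over $k(x)$ whose local exponents satisfy explicit inequalities. The result holds for all values of the accessory parameters, with regular or irregular singularities. The group is read off from the vanishing of the coefficients of the Drinfeld--Sokolov normal form. We then compute the Galois groups of all irreducible generalized Airy operators $P(\pa)+Q(x)$, which Katz did in 1987 for coprime degrees. Orthogonal groups, which are absent in the coprime case, occur exactly in the types $(4r,2)$.
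\end{abstract}

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic zero, $K=k(x)$ carries the derivation $\delta=d/dx$, and $R=K[\pa]$. We consider operators
\[
 \calL=\pa^n+a_1\pa^{n-1}+\dots+a_n\in R,\qquad n\geq 2,
\]
and write $G(\calL)\subset\GL_n(k)$ for the differential Galois group over $K$. The adjoint of $\calL$ is $\calL^*=\sum_{i=0}^n(-1)^i\pa^{n-i}a_i$, where $a_0=1$. We write $\calL_1\sim\calL_2$ if $R/R\calL_1\cong R/R\calL_2$. We call $\calL$ \emph{normalized} if $a_1=0$. The substitution $\pa\mapsto\pa-a_1/n$ normalizes any operator, and in our situation it changes the group only by scalars (Remark~\ref{RM:twist}).

\begin{definition}
An operator $P(\pa)+Q(x)$, where $P$ is a monic polynomial of degree $n\geq2$ and $Q$ is a polynomial of degree $m\geq1$, is a generalized Airy operator of type $(n,m)$.
\end{definition}

\begin{definition}\label{DEF:normalform}
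Put $\bfe=\sum_{i=1}^{n-1}E_{i,i+1}$ and $\bff=\sum_{i=1}^{n-1}i(n-i)E_{i+1,i}$. The normal form of a normalized operator $\calL$ is the unique matrix
\[
 A=\bfe+w_1\bff+w_2\bff^2+\dots+w_{n-1}\bff^{n-1},\qquad w_j\in K,
\]
such that the solutions of $\calL$ are the first coordinates of the solutions of $\delta(\bfy)=A\bfy$.
\end{definition}

This normal form is due to Drinfeld and Sokolov \cite{DS}. The $w_j$ are universal differential polynomials in the $a_i$ (Lemma~\ref{LM:normalform}).

Katz \cite[Theorem 4.2.7]{Katz87} proved that a normalized generalized Airy operator with $\gcd(n,m)=1$ has group $\Sp_n$ or $\SL_n$, according as it is self-dual or not. Cao, Feng, Li and Qiu \cite{CFLQ} recently made this criterion explicit by showing that equivalent operators of such a type are equal. Without coprimality the operator may be reducible; Saidane \cite{Saidane} studied its right factors of order one.

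Katz's method needs a singular point with a large local Galois group. The same is true of its extensions in \cite[Theorem 2.8.1]{Katz90} and by Kamgarpour and Sage \cite{KS}. These results do not apply when, for instance, the singularities are regular or unramified. Other computations concern rigid equations, which have no accessory parameters \cite{Katz90,Mitschi,FG}. This leaves the following problem.

\begin{question}
What is the Galois group of a generalized Airy operator of arbitrary type? More generally, when can $G(\calL)$ be read off from the coefficients of $\calL$?
\end{question}

In Section 2 we attach real numbers $d_1,\dots,d_{n-1}$ to the formal solutions of $\calL$ at its singular points, and we call $\calL$ \emph{hyperbolic} if they can be made positive. Our main result, Theorem~\ref{THM:main}, is the following.

\begin{theorem*}
Let $\calL$ be normalized, irreducible and hyperbolic. Then $G(\calL)$ is given by the first line of the following table that applies.
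\begin{equation}\label{EQ:table}
\begin{array}{l|l}
 w_j=0\text{ for all }j\geq2 & \text{the image of }\SL_2\text{ in }\GL(\mathrm{Sym}^{n-1}k^2)\\
 n=7\text{ and }w_j=0\text{ for }j\neq1,5 & G_2\\
 w_j=0\text{ for all even }j & \Sp_n\ (n\text{ even}),\quad \SO_n\ (n\text{ odd})\\
 \text{otherwise} & \SL_n
\end{array}
\end{equation}
\end{theorem*}

Hyperbolicity follows from inequalities on the generalized exponents alone. For a Fuchsian operator of order two with real exponent differences, these say that the differences give the angles of a hyperbolic polygon. In any order, an irreducible operator with a finite singular point is hyperbolic as soon as its reduced exponents at each singular point satisfy no inhomogeneous linear relation over $\Q$ (Corollary~\ref{COR:hyperbolic}). Repeated exponents and homogeneous relations are allowed. In all these families the group therefore drops only on the loci shown in \eqref{EQ:table}, and for no other value of the accessory parameters. We also treat several operators at once, which gives algebraic independence of their solutions.

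For generalized Airy operators we prove the following (Proposition~\ref{PROP:irreducible}, Theorem~\ref{THM:Airy} and Example~\ref{EX:SO}).

\begin{theorem*}
Let $\calL=P(\pa)+Q(x)$ be normalized of type $(n,m)$. If neither of $n,m$ divides the other, then $\calL$ is irreducible. If $\calL$ is irreducible and its type is not of the form $(4r,2)$, then $G(\calL)=\Sp_n$ when $P$ is an even polynomial and $G(\calL)=\SL_n$ otherwise. In each type $(4r,2)$ the group $\SO_n$ occurs as well, and for irreducible $\calL$ a finite linear system decides which of the three groups is obtained.
\end{theorem*}

For example, $\pa^4+3\pa-x^2$ has group $\SO_4$. We do not determine the groups of the reducible generalized Airy operators.

The idea behind the first theorem comes from the theory of opers \cite{BD}. Hyperbolicity is an analogue, for arbitrary singularities, of the stability condition under which Simpson \cite[\S4]{Simpson} proved that a Griffiths transverse filtration is unique. Lemma~\ref{LM:positivity} below is an elementary substitute for the polystability of tensor products of Higgs bundles. For opers without singularities on a compact curve, Etingof, Frenkel and Kazhdan \cite{EFK} showed that the group is the full one on a dense open set. The last step of our proof, from constant invariants to the Galois group, is the criterion of Aparicio-Monforte, Compoint and Weil \cite{ACW}.

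Section 2 studies formal solutions and defines hyperbolic operators. Section 3 shows that degree obstructions force all invariants of such operators to be constant. Section 4 contains the facts that are special to generalized Airy operators. The main results are proved in Section 5.

\section{Formal solutions and Wronskian degrees}
Fix $p\in\mathbb P^1(k)$. Put $t=x-p$ and $c_p=1$ if $p$ is finite, and put $t=1/x$ and $c_p=-1$ if $p=\infty$. Then $\theta=t\,d/dt$ is the product of $\delta$ and a function of order $c_p$. Set
\[
 \Omega=\bigcup_{r\geq1}k((t^{1/r})),\qquad \calE=\bigcup_{r\geq1}k[t^{-1/r}].
\]
Let $\calU_p$ be the ring generated over $\Omega[\log t]$ by symbols $\Exp(\epsilon)$, $\epsilon\in\calE$, subject to
\[
 \Exp(\epsilon+\epsilon')=\Exp(\epsilon)\Exp(\epsilon'),\qquad \Exp(a)=t^a\quad(a\in\Q).
\]
We extend $\theta$ by $\theta(\log t)=1$ and $\theta(\Exp(\epsilon))=\epsilon\Exp(\epsilon)$. The ring $\calU_p$ is a domain, and its fraction field $F_p$ has field of constants $k$. Every operator of order $n$ has an $n$-dimensional space of solutions in $\calU_p$ \cite[\S\S3.1--3.2]{vdPS}. This space has a basis
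\begin{equation}\label{EQ:basis}
 z_j=\Exp(\epsilon_{p,j})h_j,\qquad h_j\in k[[t^{1/r}]][\log t],\qquad 1\leq j\leq n,
\end{equation}
whose leading terms $\Exp(\epsilon_{p,j})\,h_j|_{t=0}$ are linearly independent. Here $h_j|_{t=0}\in k[\log t]$. The $\epsilon_{p,j}$ are the \emph{generalized exponents} at $p$ (compare \cite{vH}). At a regular singular point they are the usual exponents.

\begin{definition}
A projection at $p$ is a $\Q$-linear map $\pi_p:\calE\to\mathbb R$ with $\pi_p(1)=1$. A system of projections is a choice of $\pi_p$ for every $p$. The system is uniform if there is one map $\pi:k\to\mathbb R$ such that $\pi_p(\epsilon)=\pi(\text{constant term of }\epsilon)$ for all $p$ and $\epsilon$.
\end{definition}

For $h\in\Omega[\log t]$, let $\ord_t(h)$ be the least order of its coefficients. Given $\pi_p$, put
\[
 v_p\Bigl(\sum_\epsilon\Exp(\epsilon)h_\epsilon\Bigr)=\min_\epsilon\bigl(\pi_p(\epsilon)+\ord_t(h_\epsilon)\bigr),
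\]
where the $\epsilon$ are distinct modulo $\Q$. The ring $\calU_p$ is the group ring over $\Omega[\log t]$ of a torsion-free abelian group, namely a complement of $\Q$ in $\calE$. By Gauss's lemma, $v_p$ is therefore a valuation. We extend it to $F_p$. On $K$ it is the order $\ord_p$. Wronskians with respect to $\delta$ are denoted by $W$.

\begin{lemma}\label{LM:wronskian}
Let $z_a=\Exp(\epsilon_a)h_a$ with $\epsilon_a\in\calE$ and $0\neq h_a\in\Omega(\log t)$, for $1\leq a\leq i$. Put $\kappa_{ab}=\max\{0,-\ord_t(\epsilon_a-\epsilon_b)\}$. Then
\[
 v_p(W(z_1,\dots,z_i))\geq\sum_av_p(z_a)-\sum_{a<b}(\kappa_{ab}+c_p),
\]
with equality if $\kappa_{ab}>0$ for all $a\neq b$.
\end{lemma}
\begin{proof}
Let $W_\theta$ be the Wronskian with respect to $\theta$. Then $v_p(W)=v_p(W_\theta)-c_p\binom i2$. We have $W_\theta(z_1,\dots,z_i)=z_1W_\theta(\tilde z_2,\dots,\tilde z_i)$, where
\[
 \tilde z_b=z_1\,\theta\Bigl(\frac{z_b}{z_1}\Bigr)
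 =z_b\Bigl(\epsilon_b-\epsilon_1+\frac{\theta(h_b)}{h_b}-\frac{\theta(h_1)}{h_1}\Bigr).
\]
Since $v_p(\theta(h))\geq v_p(h)$ on $\Omega(\log t)$, the last factor has valuation at least $-\kappa_{1b}$, with equality if $\kappa_{1b}>0$. Moreover $\tilde z_b\in\Exp(\epsilon_b)\Omega(\log t)$. If some $\tilde z_b$ is zero, so is the Wronskian. Otherwise we conclude by induction on $i$.
\end{proof}

From now on $\calL$ is normalized, and $\Sigma$ consists of $\infty$ and the poles of the $a_i$.

\begin{definition}\label{DEF:hyperbolic}
Fix a system of projections. Put $d_{0,p}=0$, and for $1\leq i\leq n$ let $d_{i,p}$ be the minimum of $v_p(W(z_1,\dots,z_i))$ over all solutions $z_1,\dots,z_i\in\calU_p$ of $\calL$. The Wronskian degrees of $\calL$ are
\[
 d_i=\sum_{p\in\mathbb P^1(k)}d_{i,p}.
\]
We call $\calL$ hyperbolic if $d_1,\dots,d_{n-1}$ are positive for some system of projections. Several operators are jointly hyperbolic if one system serves for all of them.
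\end{definition}

By multilinearity, the minimum is attained on a subset of any basis of solutions. For $p\notin\Sigma$ there is a basis of power series of orders $0,\dots,n-1$, so $d_{i,p}=0$. Since $\calL$ is normalized, its full Wronskian is constant, and hence $d_{n,p}=0$ for all $p$.

Define $\kappa_{p,ab}$ from the generalized exponents as in Lemma~\ref{LM:wronskian}. The \emph{reduced exponents} at $p$ are
\[
 \xi_{p,a}=\epsilon_{p,a}-\frac12\sum_{b\neq a}(\kappa_{p,ab}+c_p).
\]
At a regular singular point the exponents have mean $\bar\epsilon_p=c_p(n-1)/2$, so that $\xi_{p,a}=\epsilon_{p,a}-\bar\epsilon_p$.

\begin{proposition}\label{PROP:bound}
For $0<i<n$, with $S$ ranging over the $i$-element subsets of $\{1,\dots,n\}$, we have
\[
 d_i\geq\frac{(|\Sigma|-2)\,i(n-i)}2+\sum_{p\in\Sigma}\min_S\Bigl(\frac12\sum_{a\in S,\,b\notin S}\kappa_{p,ab}+\sum_{a\in S}\pi_p(\xi_{p,a})\Bigr).
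\]
\end{proposition}
\begin{proof}
In \eqref{EQ:basis} we have $v_p(z_a)=\pi_p(\epsilon_{p,a})$. By Lemma~\ref{LM:wronskian}, the Wronskian of the $z_a$ with $a\in S$ has valuation at least
\[
 \sum_{a\in S}\pi_p(\xi_{p,a})+\frac12\sum_{a\in S,\,b\notin S}(\kappa_{p,ab}+c_p).
\]
Sum over $p$ and use $\sum_{p\in\Sigma}c_p=|\Sigma|-2$.
\end{proof}

The next lemma is the classical use of the Fuchs relation as an irreducibility test.

\begin{lemma}\label{LM:uniform}
If $\calL$ is hyperbolic for a uniform system of projections, then $\calL$ is irreducible.
\end{lemma}
\begin{proof}
Let $\pa^i+b\,\pa^{i-1}+\cdots$ be a right factor with $0<i<n$. At each $p$, the Wronskian $W$ of a basis of its solutions satisfies $\delta(W)=-bW$. Hence $W$ is the product of a unit of $k[[t]]$ and some $\Exp(\epsilon)$, where $\epsilon$ has constant term $-\Res_p(b\,dx)$. By the residue theorem, $d_i\leq-\sum_p\pi(\Res_p(b\,dx))=0$, a contradiction.
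\end{proof}

We call $\calL$ \emph{$\Q$-nonresonant} if, for each $p\in\Sigma$, the $\Q$-span of $\xi_{p,1},\dots,\xi_{p,n}$ does not contain $1$.

\begin{corollary}\label{COR:hyperbolic}
\begin{enumerate}
\item[(1)] A $\Q$-nonresonant operator is hyperbolic in each of the following cases: $|\Sigma|\geq3$; $|\Sigma|=2$ and some singularity is irregular; $\Sigma=\{\infty\}$ and $\kappa_{\infty,ab}>1$ for all $a\neq b$. In particular, every irreducible $\Q$-nonresonant operator with a finite singular point is hyperbolic.
\item[(2)] Let $k=\mathbb C$, let $\calL$ be Fuchsian, and list the exponents at each point by increasing real part. If
\[
 \sum_{p\in\Sigma}\sum_{a=1}^{i}\operatorname{Re}(\bar\epsilon_p-\epsilon_{p,a})<\frac{(|\Sigma|-2)\,i(n-i)}2\qquad(0<i<n),
\]
then $\calL$ is hyperbolic and irreducible.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Choose each $\pi_p$ to vanish on the $\xi_{p,a}$, and apply Proposition~\ref{PROP:bound}. The first and third cases are immediate.

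For the second case, suppose that $\kappa_{p,ab}=0$ for all $a\in S$ and $b\notin S$, where $S$ is nonempty and proper. Then all the $\epsilon_{p,a}$ have the same nonconstant part. This part is zero because the full Wronskian is constant, so $p$ is regular singular. An irregular point therefore contributes a positive term.

Finally, if $\Sigma=\{p,\infty\}$ and both points are regular singular, then $(x-p)^n\calL$ is a polynomial in $(x-p)\pa$, and $\calL$ is reducible.

(2) Use the uniform system given by $\pi=\operatorname{Re}$, Proposition~\ref{PROP:bound} and Lemma~\ref{LM:uniform}.
\end{proof}

\section{Degree obstructions}
We first justify Definition~\ref{DEF:normalform}. Put $J=\sum_i(-1)^iE_{i,n+1-i}$ and $\iota(X)=-J^{-1}X^{\mathsf T}J$. Then $\iota(\bfe)=\bfe$ and $\iota(\bff^j)=(-1)^{j+1}\bff^j$. The fixed algebra of $\iota$ is $\mathfrak{sp}_n$ for even $n$ and $\mathfrak{so}_n$ for odd $n$.

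\begin{lemma}\label{LM:normalform}
A normalized operator $\calL$ has a unique normal form $A$. Moreover:
\begin{enumerate}
\item[(1)] every fundamental matrix of $\delta(\bfy)=A\bfy$ is a lower unitriangular matrix over $K$ times a Wronskian matrix of $\calL$;
\item[(2)] $a_{j+1}+\tr(\bfe^j\bff^j)\,w_j$ is a universal differential polynomial over $\Q$ in $w_1,\dots,w_{j-1}$, and $\tr(\bfe^j\bff^j)>0$;
\item[(3)] the normal form of $\calL^*$ is $\iota(A)$. In particular, $\calL=\calL^*$ if and only if $w_j=0$ for all even $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For arbitrary $w_j$, the first $n-1$ equations of the system express $y_{i+1}$ as $\delta^i(y_1)$ plus a $K$-linear combination of lower derivatives of $y_1$. This gives (1). The last equation becomes a monic equation of order $n$ for $y_1$.

Its operator is homogeneous of weight $n$ when $\pa$ and $\delta$ have weight $1$ and $w_j$ has weight $j+1$. Hence $a_1=0$, and $a_{j+1}$ is a constant multiple of $w_j$ plus a differential polynomial in the earlier coefficients. For constant $w_j$ the operator is the characteristic polynomial of $A$. The constant is therefore given by
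\[
 \det(Y-\bfe-w\bff^j)=Y^n-w\tr(\bfe^j\bff^j)Y^{n-1-j}+O(w^2).
\]
This proves (2), and existence and uniqueness follow by recursion on $j$.

If $Z$ is a fundamental matrix for $A$, then $J^{-1}(Z^{-1})^{\mathsf T}$ is one for $\iota(A)$. Up to sign, its first row is the last column of $Z^{-1}$. By (1), this is the last column of the inverse of a Wronskian matrix of $\calL$. The entries of that column are classically a basis of solutions of $\calL^*$, which proves (3).
\end{proof}

For the rest of this section, let $\calL_1,\dots,\calL_q$ be normalized operators of orders $n_1,\dots,n_q$. Fix a system of projections, and let $d_{\alpha,i}$ be the Wronskian degrees of $\calL_\alpha$. Put $V=\bigoplus_\alpha k^{n_\alpha}$, with standard basis $b_{\alpha,i}$. We now write $A,\bfe,\bff$ for the block diagonal sums of the corresponding matrices. We also define a diagonal matrix $\mu$ by
\[
 \mu\,b_{\alpha,i}=(d_{\alpha,i}-d_{\alpha,i-1})\,b_{\alpha,i}.
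\]
It has real entries, and we let it act on the real span of the basis.

All these matrices act on tensor powers by the Leibniz rule. The matrices $\bfe,\bff$ and $[\bfe,\bff]$ span a copy of $\mathfrak{sl}_2$, and $[\bfe,\bff]\,b_{\alpha,i}=(n_\alpha+1-2i)\,b_{\alpha,i}$. We call the eigenvalues of $[\bfe,\bff]$ on $V^{\otimes N}$ \emph{levels}. The matrix $\bfe$ raises the level by $2$. The matrix $B=A-\bfe$ lowers the level and commutes with $\bff$. The \emph{top component} of a nonzero tensor is its nonzero component of highest level. An \emph{invariant} is a tensor $\phi\in K\otimes V^{\otimes N}$ with $\delta(\phi)=A\phi$.

\begin{lemma}\label{LM:obstruction}
Let $\phi_0$ be the top component of a nonzero invariant $\phi$. Then $\bfe\phi_0=0$, and the eigenvalue of $\mu$ on every basis tensor occurring in $\phi_0$ is at most $0$.
\end{lemma}
\begin{proof}
The first assertion is the component of highest possible level of the equation $\delta(\phi)=A\phi$.

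Fix $p$, and let $Z$ be a block diagonal fundamental matrix over $F_p$. Let $\mathcal O$ be the valuation ring of $v_p$. In each block, perform column operations row by row, always using an entry of least valuation as the pivot. This gives a block diagonal factorization
\[
 Z=\Lambda DC,
\]
where $\Lambda$ is lower unitriangular, $D=\diag(D_{\alpha,i})$, and $C$ is invertible over $\mathcal O$.

Consider the least valuation of the $i\times i$ minors in the first $i$ rows of a block. It is unchanged when we multiply on the left by a lower unitriangular matrix, or on the right by an invertible matrix over $\mathcal O$. By Lemma~\ref{LM:normalform}(1), it follows that
\[
 v_p(D_{\alpha,1}\cdots D_{\alpha,i})=d_{\alpha,i,p}.
\]

Let invertible matrices act on tensors factor by factor. Since $\phi$ is a solution, $\phi=Zu$ for some $u\in V^{\otimes N}$. Thus $\Lambda^{-1}\phi=DCu$, and $Cu$ has coordinates in $\mathcal O$. The operator $\Lambda^{-1}-1$ lowers the level, so the top component of $\Lambda^{-1}\phi$ is $\phi_0$. Let $c\in K\setminus\{0\}$ be the coefficient of $b_{\alpha_1,i_1}\otimes\dots\otimes b_{\alpha_N,i_N}$ in $\phi_0$. Then
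\[
 \ord_p(c)\geq\sum_{s=1}^Nv_p(D_{\alpha_s,i_s})=\sum_{s=1}^N(d_{\alpha_s,i_s,p}-d_{\alpha_s,i_s-1,p}).
\]
Now sum over all $p$. The left side gives $0$, and the right side gives the eigenvalue of $\mu$.
\end{proof}

\begin{lemma}\label{LM:positivity}
Suppose that $d_{\alpha,i}>0$ for $0<i<n_\alpha$ and all $\alpha$. Let $\psi\in K\otimes V^{\otimes N}$ be nonzero of level $r$ with $\bfe\psi=0$. If the eigenvalue of $\mu$ on every basis tensor occurring in $\psi$ is at most $0$, then $r=0$.
\end{lemma}
\begin{proof}
The tensors that are killed by $\bfe$ and supported on a given set of basis tensors form a subspace defined over $\Q$. We may therefore assume that $\psi$ has rational coordinates, and work over $\mathbb R$.

Define $\tilde\bff$ by $\tilde\bff\,b_{\alpha,i}=d_{\alpha,i}\,b_{\alpha,i+1}$ for $i<n_\alpha$ and $\tilde\bff\,b_{\alpha,n_\alpha}=0$. Since $d_{\alpha,0}=d_{\alpha,n_\alpha}=0$, we have $[\bfe,\tilde\bff]=\mu$. By the positivity assumption there is a Euclidean inner product for which the $b_{\alpha,i}$ are orthogonal and
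\[
 \|b_{\alpha,i}\|^2=d_{\alpha,i}\,\|b_{\alpha,i+1}\|^2\qquad(0<i<n_\alpha).
\]
For this inner product $\tilde\bff$ is the adjoint of $\bfe$, and the same holds on tensor powers. Hence
\[
 \|\tilde\bff\psi\|^2=\langle\bfe\tilde\bff\psi,\psi\rangle=\langle\mu\psi,\psi\rangle\leq0,
\]
so $\tilde\bff\psi=0$.

The matrix $\tilde\bff$ is conjugate to $\bff$ by a diagonal matrix, which preserves levels. So $\bff$ kills a nonzero tensor of level $r$, and the representation theory of $\mathfrak{sl}_2$ gives $r\leq0$. Likewise $\bfe\psi=0$ gives $r\geq0$.
\end{proof}

\begin{theorem}\label{THM:constant}
Suppose that $\calL_1,\dots,\calL_q$ are jointly hyperbolic. Then every invariant has coordinates in $k$ and is killed by $\bfe$, $\bff$ and $A$.
\end{theorem}
\begin{proof}
Let $\phi\neq0$ be an invariant with top component $\phi_0$. By Lemmas~\ref{LM:obstruction} and~\ref{LM:positivity}, $\phi_0$ has level $0$ and $\bfe\phi_0=0$. Hence $\bff\phi_0=0$. Put $\chi=\phi-\phi_0$. The equation $\delta(\phi)=A\phi$ becomes
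\begin{equation}\label{EQ:rest}
 \bfe\chi+B\chi-\delta(\chi)=\delta(\phi_0)-B\phi_0.
\end{equation}
Since $\bff$ commutes with $\delta$ and $B$, it kills the right side of \eqref{EQ:rest}. It therefore kills each level component of the left side.

Suppose that $\chi\neq0$, and let $\psi$ be its top component, of level $r<0$. The component of level $r+2$ of the left side is $\bfe\psi$, so $\bff\bfe\psi=0$. In a finite-dimensional representation of $\mathfrak{sl}_2$, the kernel of $\bff$ meets the image of $\bfe$ trivially. Thus $\bfe\psi=0$, which is impossible in negative level.

Hence $\phi=\phi_0$ and $\delta(\phi_0)=B\phi_0$. The left side has level $0$ and the right side has only negative levels, so both vanish.
\end{proof}

\section{Generalized Airy operators}
In this section $\calL=P(\pa)+Q(x)$ is normalized of type $(n,m)$, $G=G(\calL)$, and we work at $p=\infty$.

Fix an identification of the roots of unity in $k$ with those in $\mathbb C$. Let $\gamma$ be the automorphism of $\Omega$ over $k((t))$ with $\gamma(x^a)=e^{2\pi\sqrt{-1}\,a}x^a$ for $a\in\Q$, and put $\zeta=e^{2\pi\sqrt{-1}/n}$. Choose $u\in x^{m/n}k[[1/x]]$ with $u^n=-Q$. Inverting the series $P(Y)^{1/n}$ gives $g(U)=U+\sum_{i\geq0}\beta_iU^{-i}$ with $P(g(U))=U^n$. The roots of $P(Y)+Q(x)$ are therefore
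\[
 \eta_j=\zeta^ju+\sum_{i\geq0}\beta_i\zeta^{-ij}u^{-i},\qquad j\in\Z/n\Z.
\]
Let $\lambda_j$ be the coefficient of $x^{-1}$ in $\eta_j$.

\begin{lemma}\label{LM:residues}
There are $a,b\in k$ such that $\lambda_j=a\zeta^j+b\zeta^{-\ell j}$, where $\ell=n/m$. The first term occurs only if $n\mid m$. The second occurs only if $m\mid n$ and $m>1$.
\end{lemma}
\begin{proof}
The series $u$ contains $x^{-1}$ only if $m/n$ is an integer. For $i\geq0$, the series $u^{-i}\in x^{-im/n}k[[1/x]]$ contains $x^{-1}$ only if $im=n$. If $m=1$, this makes $\lambda_j$ independent of $j$. Then $\lambda_j=0$, because $\sum_j\eta_j=0$.
\end{proof}

By \cite[Lemma 2.3 and Theorem 2.5]{CFLQ}, $\calL$ has a basis of formal solutions
\begin{equation}\label{EQ:Airybasis}
 z_j=\exp\Bigl(\int\eta_j\,dx\Bigr)h_j,\qquad h_j\in\Omega,\qquad \ord_t(h_j)=\tau=\frac{(n-1)m}{2n}.
\end{equation}
Thus $\kappa_{\infty,ij}=1+m/n$ for $i\neq j$. The generalized exponents are $\tau+\xi_j$, where the reduced exponent $\xi_j$ is the sum of the terms of nonnegative degree in $x$ of $-x\eta_j$. Its constant term is $-\lambda_j$, and its leading term is $\zeta^j$ times a monomial independent of $j$.

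Every differential automorphism of $\calU_\infty$ over $k((t))$ induces an element of $G$. We use two kinds, the exponential torus and the formal monodromy.

First, a homomorphism $\chi:\calE/\Q\to k^*$ gives the automorphism that fixes $\Omega[\log t]$ and multiplies $\Exp(\epsilon)$ by $\chi(\epsilon)$. Hence $G$ contains every diagonal matrix $\diag(s_j)$ such that $\prod_j s_j^{r_j}=1$ whenever $r_j\in\Z$ and $\sum_jr_j\xi_j\in\Q$. The last condition implies $\sum_jr_j\zeta^j=0$. Therefore
\begin{equation}\label{EQ:Theta}
 \Theta=\diag(\zeta^j)\in\operatorname{Lie}(G).
\end{equation}

Second, $\gamma$ extends to $\calU_\infty$ with $\gamma(\Exp(\epsilon))=\Exp(\gamma(\epsilon))$ whenever $\epsilon$ has no constant term. Since $\gamma(\eta_j)=\eta_{j+m}$, we have $\gamma(z_j)\in k^*z_{j+m}$.

\begin{proposition}\label{PROP:irreducible}
If $\calL$ has a right factor of order $i$ with $0<i<n$, then there is an $i$-element set $S\subset\Z/n\Z$, stable under $j\mapsto j+m$, such that
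\begin{equation}\label{EQ:Fuchs}
 \sum_{j\in S}\lambda_j-\frac{m\,i(n-i)}{2n}
\end{equation}
is a nonnegative integer. In particular, $\calL$ is irreducible if $m=1$ or if neither of $n,m$ divides the other.
\end{proposition}
\begin{proof}
The solution space of the factor is stable under $\Theta$ and $\gamma$. It is therefore spanned by the $z_j$ with $j$ in a set $S$ that is stable under $j\mapsto j+m$. Let $W$ be their Wronskian. By Lemma~\ref{LM:wronskian}, $W/\prod_{j\in S}z_j$ is an element of $\Omega$ of order $-\frac mn\binom i2$. So the coefficient of $x^{-1}$ in $\delta(W)/W$ is $\sum_{j\in S}(\lambda_j-\tau)+\frac mn\binom i2$, which equals \eqref{EQ:Fuchs}.

On the other hand, $\delta(W)/W$ is a rational function, since it is minus a coefficient of the factor. All solutions of $\calL$ at finite points are power series. Hence the finite poles of this function are simple, with positive integer residues. The coefficient of $x^{-1}$ is the sum of these residues.

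In the cases of the last assertion, all $\lambda_j$ vanish by Lemma~\ref{LM:residues}, and \eqref{EQ:Fuchs} is negative.
\end{proof}

\begin{lemma}\label{LM:Airyhyperbolic}
Unless $m\mid n$ and $1<m<n$, the operator $\calL$ is hyperbolic. If all $\lambda_j$ vanish, it is hyperbolic for every uniform system of projections.
\end{lemma}
\begin{proof}
Suppose that $\sum_jr_j\xi_j=1$ with $r_j\in\Q$. The leading terms give $\sum_jr_j\zeta^j=0$, and hence $\sum_jr_j\zeta^{-j}=0$ by conjugation. Outside the excluded types, Lemma~\ref{LM:residues} gives $\lambda_j=a\zeta^j+b\zeta^{-j}$. The constant term of $\sum_jr_j\xi_j$ is then $0$, a contradiction. So $\calL$ is $\Q$-nonresonant, and Corollary~\ref{COR:hyperbolic}(1) applies.

If all $\lambda_j$ vanish, then a uniform system kills the $\xi_j$. Proposition~\ref{PROP:bound} gives $d_i\geq m\,i(n-i)/(2n)>0$.
\end{proof}

The excluded types need not be hyperbolic, and the next two lemmas deal with them. The first follows Katz's idea \cite{Katz87,Katz90} of exploiting the torus at infinity. It uses only that the eigenvalues of $\Theta$ lie on a circle.

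\begin{lemma}\label{LM:circle}
If $\calL$ is irreducible, then either $G=\SL_n$, or $n$ is even and $G$ is $\Sp_n$ or $\SO_n$.
\end{lemma}
\begin{proof}
A finite quotient of $G$ corresponds to a covering of the affine line, and this covering is unramified because $\calL$ has no finite singularity. Hence $G$ is connected. As an irreducible subgroup of $\SL_n$, it is semisimple. By \eqref{EQ:Theta}, there is a Cartan subalgebra containing $\Theta$, and it consists of diagonal matrices. Its weights $\omega_j$ on the solution space satisfy $\omega_j(\Theta)=\zeta^j$.

Let $\alpha$ be a root. No three points of a circle are collinear, so no $\alpha$-string of weights has length greater than two. Thus the representation is minuscule. Furthermore, a circle meets a nontrivial translate of itself in at most two points. So the number $\nu(\alpha)$ of weights $\omega$ for which $\omega+\alpha$ is a weight is at most $2$.

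If the Lie algebra is not simple, the representation is a tensor product of two nontrivial factors. For a root $\alpha$ of one factor, $\nu(\alpha)$ is at least the dimension of the other. Both factors therefore have dimension $2$, and $G=\SO_4$.

If the Lie algebra is simple, we use the list of minuscule representations \cite[Chap.~VIII, \S7.3]{Bourbaki}. Besides the standard representations of $\mathfrak{sp}_{2s}$ and $\mathfrak{so}_{2s}$, it consists of the following:
\[
\begin{array}{c|ccccc}
 &\Lambda^i\text{ of }A_s&\text{spin of }B_s&\text{half-spin of }D_s&E_6&E_7\\ \hline
 \max_\alpha\nu(\alpha)&\binom{s-1}{i-1}&2^{s-1}&2^{s-3}&6&12
\end{array}
\]
The bound leaves the standard representation of $A_s$ and its dual, $\Lambda^2$ of $A_3$, the spin representation of $B_2$, and the half-spin representations of $D_4$. Their images are $\SL_{s+1}$, $\SO_6$, $\Sp_4$ and $\SO_8$.
\end{proof}

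Define the \emph{degree} of an element of $k[x][\pa]$ by giving $x^s\pa^i$ the degree $s+im/n$.

\begin{lemma}\label{LM:selfdual}
Let $n$ be even, $m\mid n$ and $1<m<n$. Suppose that $\calL$ is irreducible, that $\calL\sim\calL^*$, and that $\calL\neq\calL^*$. Then $m=2$, $4\mid n$, and $N=n\lambda_0$ is a nonzero integer. There is $\calT\in k[x][\pa]$ of order less than $n$ and degree $2|N|/n$ with $\calL^*\calT\in R\calL$. The bilinear form preserved by $G$ is alternating if $N$ is even, and symmetric if $N$ is odd.
\end{lemma}
\begin{proof}
Let $\calT\in R$, of order less than $n$, map the solutions of $\calL$ bijectively onto those of $\calL^*=P(-\pa)+Q(x)$. By \cite[Lemma 4.3]{CFLQ}, $\calT$ has polynomial coefficients.

The roots of $P(-Y)+Q(x)$ are $\eta_j^*=-\eta_{j+n/2}$. Let $z_j^*$ be the corresponding solutions \eqref{EQ:Airybasis}. Since $\calT(z_j)\in z_j\Omega$, and only $\eta_j^*$ has the same leading term as $\eta_j$, we have $\calT(z_j)\in k^*z_j^*$. Compare the coefficients of $x^{-1}$ in the logarithmic derivatives. By Lemma~\ref{LM:residues}, the degree in $x$ of $\calT(z_j)/z_j\in\Omega$ is
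\begin{equation}\label{EQ:degrees}
 -\lambda_{j+n/2}-\lambda_j=-\bigl(1+(-1)^\ell\bigr)\,b\,\zeta^{-\ell j}.
\end{equation}
In particular, these numbers are rational.

Their maximum is $\deg\calT$. Indeed, $\delta^i(z_j)/z_j$ has the same leading term as $\eta_j^i$. So the degree in $x$ of $\calT(z_j)/z_j$ is at most $\deg\calT$. Its coefficient of $x^{\deg\calT}$ is the value at $\zeta^j$ of a fixed nonzero polynomial of degree less than $n$, and this value is nonzero for some $j$.

If the numbers \eqref{EQ:degrees} all vanish, then $\calT\in k$ and $\calL=\calL^*$, contrary to the hypothesis. Hence $\ell$ is even, $b\neq0$, and the primitive $m$-th root of unity $\zeta^\ell$ is rational. Thus $m=2$ and $n=2\ell$ is divisible by $4$. Moreover $2|b|=\deg\calT\in\frac1\ell\Z$, so $N=2\ell b$ is an integer.

Since $\calL$ is irreducible and self-dual, $G$ preserves a nondegenerate form $\langle\,,\rangle$ that is symmetric or alternating. By \eqref{EQ:Theta}, $z_0$ is orthogonal to every $z_j$ except $z_{n/2}$. Put $z'=\gamma^{\ell/2}(z_0)\in k^*z_{n/2}$, so that $\langle z_0,z'\rangle\neq0$.

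We may write $z_0=\Exp(\epsilon)\,x^{b-\tau}(1+\cdots)$, where $\epsilon\in k[x^{1/\ell}]$ has no constant term. The automorphism $\gamma^\ell$ fixes $\Exp(\epsilon)$ and maps $z_0$ to a multiple of itself. Since $2\ell(b-\tau)=N-n+1$, the leading term shows that $\gamma^\ell(z_0)=(-1)^{N+1}z_0$. Applying $\gamma^{\ell/2}\in G$, we obtain
\[
 \langle z_0,z'\rangle=\langle z',\gamma^\ell(z_0)\rangle=(-1)^{N+1}\langle z',z_0\rangle.\qedhere
\]
\end{proof}

\section{Main results}
We keep the notation of Section 3. Let $\frh$ be the smallest Lie subalgebra of $\mathfrak{gl}(V)$ such that $\bfe,\bff\in\frh$ and $A\in K\otimes\frh$. Its image in each $\mathfrak{sl}_{n_\alpha}$ acts irreducibly and is therefore semisimple. Hence $\frh$ is semisimple. Let $H\subset\SL(V)$ be the connected algebraic group with Lie algebra $\frh$.

\begin{theorem}\label{THM:reduced}
Let $\calL_1,\dots,\calL_q$ be normalized, irreducible and jointly hyperbolic. Then the differential Galois group of $\delta(\bfy)=A\bfy$ is $H$.
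\end{theorem}
\begin{proof}
Choose $x_0\in k$ at which $A$ is regular. Let $Z$ be the fundamental matrix over $k[[x-x_0]]$ with $Z(x_0)=1$. It identifies the Galois group with a subgroup $G$ of $\GL(V)$. A tensor $u\in V^{\otimes N}$ is fixed by $G$ if and only if $Zu$ has coordinates in $K$.

If this holds, then $Zu$ is an invariant. By Theorem~\ref{THM:constant} it is constant, so it equals $u$, and it is killed by $\frh$. Conversely, if $\frh u=0$, then $u$ is a constant solution, so $Zu=u$. Thus $G$ and $H$ fix the same vectors in every tensor power of $V$.

Since $\tr A=0$, both groups lie in $\SL(V)$. As a representation of $\SL(V)$, the dual $V^*\cong\Lambda^{\dim V-1}V$ is a direct summand of a tensor power of $V$. So the two groups also fix the same mixed tensors.

The group $G$ is reductive, because $V$ is a faithful sum of irreducible representations. A reductive subgroup of $\GL(V)$ is the stabilizer of the mixed tensors that it fixes \cite[Proposition 3.1]{Deligne}. Hence $G=H$.
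\end{proof}

\begin{theorem}\label{THM:main}
Let $\calL$ be normalized, irreducible and hyperbolic. Then $G(\calL)$ is given by the first line of \eqref{EQ:table} that applies.
\end{theorem}
\begin{proof}
Under the algebra $\frs_1$ generated by $\bfe$ and $\bff$, we have $\mathfrak{sl}_n=\frs_1\oplus\dots\oplus\frs_{n-1}$. Here $\frs_j$ is irreducible of dimension $2j+1$ and contains $\bff^j$. Every subalgebra containing $\frs_1$ is thus a sum of some of the $\frs_j$. The algebra $\frh$ is the smallest such subalgebra that contains every $\frs_j$ with $w_j\neq0$.

By a classification going back to Dynkin (see \cite[Theorem 11.6]{Katz88}), a semisimple irreducible subalgebra of $\mathfrak{sl}_n$ containing a nilpotent matrix with a single Jordan block is one of the following: $\mathfrak{sl}_2$, $\mathfrak{sl}_n$, $\mathfrak{sp}_n$, $\mathfrak{so}_n$ with $n$ odd, or $\mathfrak g_2$ with $n=7$.

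The only bilinear form preserved by $\frs_1$ is $J$, up to a scalar. So the symplectic or orthogonal algebra is the fixed algebra of $\iota$, which is the sum of the $\frs_j$ with $j$ odd. For $n=7$, the algebra $\mathfrak g_2$ has dimension $14$ and lies in $\frs_1\oplus\frs_3\oplus\frs_5$, so it is $\frs_1\oplus\frs_5$. The assertion now follows from Theorem~\ref{THM:reduced}.
\end{proof}

The first line of \eqref{EQ:table} says that $\calL$ is the $(n-1)$-th symmetric power of $\pa^2-w_1$. The third says that $\calL=\calL^*$.

\begin{remark}\label{RM:twist}
Let $\calL$ be arbitrary, let $\calL^\circ$ be its normalization, and let $C\subset k^*$ be the Galois group of $\delta(y)=-(a_1/n)y$. Suppose that $G(\calL^\circ)$ is connected and semisimple. The joint Galois group of the two equations projects onto $C$ and onto the perfect group $G(\calL^\circ)$, so it is their product. Hence $G(\calL)=C\cdot G(\calL^\circ)$. For a generalized Airy operator, $\calL^\circ$ has the same type, and $C=k^*$ if $a_1\neq0$.
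\end{remark}

\begin{remark}
The strict inequalities in Definition~\ref{DEF:hyperbolic} are needed. For $c\in k\setminus\Q$, the operator $(1-x^2)\pa^2-x\pa+c^2$ has the solutions $(x\pm\sqrt{x^2-1})^c$. It is irreducible, and its Galois group has a torus as identity component. Yet if $\pi_\infty(c)=0$, its monic normalization has $d_1=\frac14+\frac14-\frac12=0$.
\end{remark}

\begin{corollary}\label{COR:independence}
Let $\calL_1,\dots,\calL_q$ be normalized and jointly hyperbolic.
\begin{enumerate}
\item[(1)] If $\calL_\alpha\sim\calL_\beta$, then $\calL_\alpha=\calL_\beta$.
\item[(2)] Suppose that each $G(\calL_\alpha)$ is $\SL_{n_\alpha}$ or $\Sp_{n_\alpha}$, and that $\calL_\beta\neq\calL_\alpha,\calL_\alpha^*$ for $\alpha\neq\beta$. Then the joint Galois group is $\prod_\alpha G(\calL_\alpha)$. The solutions and their derivatives therefore generate a field of transcendence degree $\sum_\alpha\dim G(\calL_\alpha)$ over $K$.
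\end{enumerate}
\end{corollary}
\begin{proof}
(1) An equivalence gives an invertible matrix $T$ over $K$ with $\delta(T)=A_\beta T-TA_\alpha$. Embed $V\otimes V^*$ in a tensor power of $V$ as above. Then $T$ becomes an invariant. By Theorem~\ref{THM:constant}, it is constant and commutes with $\bfe$ and $\bff$. So $T$ is a scalar, and $A_\alpha=A_\beta$.

(2) By Theorem~\ref{THM:reduced}, the joint group is $H$. The algebra $\frh$ projects onto each of the simple algebras $\frh_\alpha=\operatorname{Lie}G(\calL_\alpha)$. Suppose that it is not their product. By the Goursat--Ribet lemma, its image in some $\frh_\alpha\times\frh_\beta$ is the graph of an isomorphism. Then $n_\alpha=n_\beta$, and the isomorphism is $X\mapsto gXg^{-1}$ or $X\mapsto g\,\iota(X)g^{-1}$ for some $g\in\GL_{n_\alpha}(k)$. It fixes $\bfe$ and $\bff$, so $g$ is a scalar. It also sends $A_\alpha$ to $A_\beta$. By Lemma~\ref{LM:normalform}, $\calL_\beta$ is $\calL_\alpha$ or $\calL_\alpha^*$, a contradiction.
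\end{proof}

\begin{theorem}\label{THM:Airy}
Let $\calL=P(\pa)+Q(x)$ be a normalized irreducible generalized Airy operator of type $(n,m)$.
\begin{enumerate}
\item[(1)] Suppose that the type is not of the form $(4r,2)$. Then $G(\calL)=\Sp_n$ if $P(-Y)=P(Y)$, and $G(\calL)=\SL_n$ otherwise.
\item[(2)] Suppose that the type is $(4r,2)$, and put $N=n\lambda_0$. Assume that $N\in\Z$ and that some nonzero $\calT\in k[x][\pa]$, of order less than $n$ and degree at most $2|N|/n$, satisfies $\calL^*\calT\in R\calL$. Then $G(\calL)=\Sp_n$ if $N$ is even, and $G(\calL)=\SO_n$ if $N$ is odd. If this assumption fails, then $G(\calL)=\SL_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\calL=\calL^*$ if and only if $P(-Y)=P(Y)$, and this forces $n$ to be even.

Suppose first that we are not in the case $m\mid n$, $1<m<n$. Then $\calL$ is hyperbolic by Lemma~\ref{LM:Airyhyperbolic}. By Lemma~\ref{LM:normalform}(2), the coefficients $w_1,\dots,w_{n-2}$ are constant and $w_{n-1}$ is not. In particular $w_{n-1}\neq0$. Theorem~\ref{THM:main} now gives $\SL_n$ for odd $n$. For even $n$ it gives $\Sp_n$ if $\calL=\calL^*$, and $\SL_n$ otherwise.

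Now let $m\mid n$ and $1<m<n$. By Lemma~\ref{LM:circle}, $G(\calL)=\SL_n$ unless $n$ is even and $\calL\sim\calL^*$. In the latter case the group is $\Sp_n$ or $\SO_n$.

If $\calL=\calL^*$, then $A=\iota(A)$, so the alternating form $J$ is preserved and $G(\calL)=\Sp_n$. In type $(4r,2)$ we then have $\lambda_0=-\lambda_{n/2}=-\lambda_0$, so the assumption in (2) holds with $N=0$ and $\calT=1$.

If $\calL\sim\calL^*$ and $\calL\neq\calL^*$, then Lemma~\ref{LM:selfdual} shows that the type is $(4r,2)$, that the assumption in (2) holds, and that the group is as stated. Conversely, since $\calL$ is irreducible, any $\calT$ as in (2) gives $\calL\sim\calL^*$.
\end{proof}

The condition on $\calT$ in (2) is a finite system of linear equations in its coefficients. The exception in (1) is needed for every $r$.

\begin{example}\label{EX:SO}
Let $\ell=2r$, $n=2\ell$ and
\[
 \calL=\pa^{2\ell}+(\ell+1)\pa^{\ell-1}-x^2.
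\]
With $u=x^{1/\ell}$ we find $\lambda_j=-(-1)^j(\ell+1)/n$, so $N=-(\ell+1)$ is odd. In Proposition~\ref{PROP:irreducible}, the set $S$ must be the set of even or of odd residues. The number \eqref{EQ:Fuchs} is then $\pm(\ell+1)/2-\ell/2$, which is not an integer. So $\calL$ is irreducible. Expanding both sides, one checks that
\[
 \calL^*\Bigl(\pa^{\ell+1}+x\pa+\frac32\Bigr)=\Bigl(\pa^{\ell+1}+x\pa-\frac12\Bigr)\calL.
\]
By Theorem~\ref{THM:Airy}(2), $G(\calL)=\SO_{4r}$.
\end{example}

\begin{corollary}
Let $\calL_1,\dots,\calL_q$ be normalized generalized Airy operators of types $(n_\alpha,m_\alpha)$. Suppose that, for each $\alpha$, either $m_\alpha=1$ or neither of $n_\alpha,m_\alpha$ divides the other. If $\calL_\beta\neq\calL_\alpha,\calL_\alpha^*$ for $\alpha\neq\beta$, then the joint Galois group is $\prod_\alpha G(\calL_\alpha)$.
\end{corollary}
\begin{proof}
By Lemmas~\ref{LM:residues} and~\ref{LM:Airyhyperbolic}, the operators are jointly hyperbolic. By Proposition~\ref{PROP:irreducible} and Theorem~\ref{THM:Airy}(1), each group is special linear or symplectic. Apply Corollary~\ref{COR:independence}(2).
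\end{proof}

\end{document}
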